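\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\db}{\bar\partial}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\title{Subharmonic functions of the Cauchy transform and $L^p$ Ahlfors-Beurling inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that among planar sets $\Omega$ of given area the disc is the unique maximizer of
$$\int_\Omega\Big|\frac1\pi\int_\Omega\frac{dA(\zeta)}{z-\zeta}\Big|^p\,dA(z),\qquad 0<p<\infty .$$
The case $p=\infty$ is the Ahlfors-Beurling inequality, and the case $p=2$ is a conjecture of Fleeman and Khavinson, recently proved by Wang and Zhang. We show that the disc remains a maximizer when $|w|^p$ is replaced by any subharmonic function, and we prove stability with the optimal exponent. As an application we obtain the sharp upper bound for the Bergman analytic content for every $p$.
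\end{abstract}

\section{Introduction to the problem}
For $h\in L^1(\C)\cap L^\infty(\C)$ the Cauchy transform
$$\Ca h(z):=\frac1\pi\int_\C\frac{h(\zeta)}{z-\zeta}\,dA(\zeta)$$
is the solution of $\db F=h$ which vanishes at infinity. Here $dA$ is the area measure. If $h=\one_\Omega$ is the indicator function of a set, then $\frac12|\Ca h|$ is the strength of the field of the uniformly charged plate $\Omega$, and also the speed of the fluid generated by the vortex patch $\Omega$. For the disc $D_R=\{|z|<R\}$ one has
\begin{equation}\label{disc}
\Ca\one_{D_R}(z)=\bar z\ \text{ for }|z|\le R,\qquad \Ca\one_{D_R}(z)=\frac{R^2}{z}\ \text{ for }|z|\ge R .
\end{equation}
A classical theorem says that no set of the same area produces a larger maximum.

\medskip
\noindent\textbf{Theorem A (\cite{AB}, see also \cite{GamK})}
\emph{If $\Omega\subset\C$ is measurable and $|\Omega|=\pi R^2$, then $\|\Ca\one_\Omega\|_{L^\infty}\le R$.}

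\medskip
This estimate lies behind the lower bound for analytic capacity in terms of area, and behind Alexander's bound \cite{Al} for the distance from $\bar z$ to the analytic functions. While studying the approximation of $\bar z$ in the Bergman space, Fleeman and Khavinson \cite{FK} conjectured that the disc is also extremal for the norm of $\Ca\one_\Omega$ in $L^2(\Omega)$. Wang and Zhang have recently confirmed this.

\medskip
\noindent\textbf{Theorem B (\cite{WZ})}
\emph{If $\Omega\subset\C$ is measurable and $|\Omega|=\pi R^2>0$, then
$$\int_\Omega|\Ca\one_\Omega|^2\,dA\le\frac\pi2R^4,$$
with equality if and only if $\Omega$ is a disc up to a null set.}

\medskip
The paper \cite{WZ} also contains a version for bounded densities and an $L^2$ inequality in every dimension.

Theorems A and B lead to the question whether the disc is extremal in $L^p(\Omega)$ for the remaining exponents. To our knowledge this was not known for any $p\ne2,\infty$. It does not follow from H\"older's inequality, because $|\Ca\one_{D_R}|$ is not constant on $D_R$. For $p>2$, for instance, Theorems A and B give a bound which exceeds the value for the disc by the factor $\frac{p+2}4$. Moreover, the proof of Theorem A rearranges the kernel $\Re\frac1{z-\zeta}$ for one fixed $z$, and the optimal set changes with $z$. We answer the question for all exponents.

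\begin{thm}\label{thm-p}
Let $\Omega\subset\C$ be measurable with $|\Omega|=\pi R^2>0$ and let $0<p<\infty$. Then
$$\int_\Omega|\Ca\one_\Omega|^p\,dA\le\frac{2\pi}{p+2}R^{p+2},$$
with equality if and only if $\Omega$ is a disc up to a null set.
\end{thm}

Theorem \ref{thm-p} is a special case of a statement about the whole distribution of the values of the Cauchy transform. For $R>0$ let
$$\A_R:=\Big\{h\in L^1(\C):\ 0\le h\le1,\ \int_\C h\,dA=\pi R^2\Big\}.$$
Subharmonic functions are understood not to be identically $-\infty$ on any component of their domain.

\begin{thm}\label{thm-sub}
Let $h\in\A_R$ and let $\Phi$ be subharmonic in a neighbourhood of $\overline{D_R}$. Then
\begin{equation}\label{main}
\int_\C h\,\Phi(\Ca h)\,dA\le\int_{D_R}\Phi\,dA .
\end{equation}
If $\Phi$ is not harmonic in $D_R$, equality holds if and only if $h$ is almost everywhere the indicator function of a disc.

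More precisely, if $\|\Ca h\|_{L^\infty}\le\rho\le R$, then
\begin{equation}\label{main-rho}
\int_\C h\,\Phi(\Ca h)\,dA\le\int_{D_\rho}\Phi\,dA+\frac{R^2-\rho^2}{2}\int_0^{2\pi}\Phi(\rho e^{i\theta})\,d\theta ,
\end{equation}
and for every $\rho\in(0,R]$ there is such an $h$ which gives equality in \eqref{main-rho} for all $\Phi$.
\end{thm}

No symmetry of $\Phi$ is required. Thus the round disc maximizes $\int_\Omega N(\Ca\one_\Omega)^p\,dA$ for every seminorm $N$ on $\R^2$ and every $p\ge1$, and in particular it maximizes the $L^p(\Omega)$ norm of each single component of the field. The choice $\Phi(w)=\log|w|$ shows that the geometric mean of $|\Ca\one_\Omega|$ over $\Omega$ is at most $R/\sqrt e$.

The proof, given in Section \ref{sec2}, takes place in the plane of the values of $\Ca h$. We push the measure $h\,dA$ forward by $\Ca h$. On the range of $\Ca h$ the new measure has density at least one. Off the range it has the same logarithmic potential as a point mass. The maximum principle then compares it with the area measure of $D_R$. The first of these facts comes from a covering argument of Alexandrov-Bakelman-Pucci type, as in Cabr\'e's proof of the isoperimetric inequality \cite{Cab}. The comparison is a form of the domination principle \cite[Theorem II.3.2]{ST}, used as in the theory of quadrature domains \cite{Sa}. We include the proofs of both, and Theorem B is not used.

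\medskip
Next we consider sets which are almost extremal. The asymmetry of $h\in\A_R$ is
$$a(h):=\min_{c\in\C}\frac1{2\pi R^2}\|h-\one_{c+D_R}\|_{L^1}\in[0,1].$$

\begin{thm}\label{thm-stab}
For every $0<p<\infty$ there is $c_p>0$ such that
$$\int_\C h\,|\Ca h|^p\,dA\le\frac{2\pi}{p+2}R^{p+2}\big(1-c_p\,a(h)^2\big)\quad\text{for all }h\in\A_R .$$
The exponent $2$ cannot be lowered, even for indicator functions of ellipses.
\end{thm}

The proof in Section \ref{sec3} combines \eqref{main-rho} with a second order expansion near the disc. For the expansion we follow the scheme used by Christ \cite{Ch} and Frank-Lieb \cite{FrL} for the Riesz rearrangement inequality.

\medskip
Finally we give an application to approximation theory. For an open set $\Omega$ of finite area put
$$\lambda_p(\Omega):=\inf\big\{\|\bar z-f\|_{L^p(\Omega)}:\ f\text{ holomorphic in }\Omega\big\}.$$
For bounded $\Omega$ this is the distance from $\bar z$ to the Bergman space. It is called the Bergman analytic content and was studied by Guadarrama and Khavinson \cite{GuK}. The disc is known to maximize $\lambda_\infty$ \cite{Al} and $\lambda_2$ (see \cite{OR,FK,FLu}). For $p\le2$ one can also apply Talenti's gradient estimate \cite{Ta} to the torsion function of $\Omega$, but that estimate does not cover $p>2$. Theorem \ref{thm-p} fills the gap $2<p<\infty$.

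\begin{thm}\label{thm-content}
Let $\Omega\subset\C$ be open with $|\Omega|=\pi R^2>0$ and let $0<p<\infty$. Then
$$\lambda_p(\Omega)\le\lambda_p(D_R)=\Big(\frac{2\pi}{p+2}R^{p+2}\Big)^{\frac1p},$$
and equality forces $\Omega$ to be a disc up to a null set. If $1<p<\infty$ and $p'=\frac p{p-1}$, then every complex valued $v\in W^{1,p'}_0(\Omega)$ satisfies
\begin{equation}\label{venant}
\Big|\int_\Omega v\,dA\Big|\le\lambda_p(D_R)\,\|\db v\|_{L^{p'}(\Omega)},
\end{equation}
with equality for $\Omega=D_R$ and $v=R^p-|z|^p$.
\end{thm}

Theorem \ref{thm-sub} is a planar phenomenon. In $\R^n$ with $n\ge3$ the ball does not even maximize the supremum of the field, see \cite{GusK}. All our estimates concern integrals against $h\,dA$. We do not decide whether the disc also maximizes the norm of $\Ca\one_\Omega$ in $L^p(\C)$ for $2<p<\infty$.

\section{The distribution of the Cauchy transform and proof of Theorems \ref{thm-p}, \ref{thm-sub}}\label{sec2}

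For $0<\rho\le R$ let $\sigma_{R,\rho}$ be the rotation invariant measure of mass $\pi R^2$ defined by
$$\int\Phi\,d\sigma_{R,\rho}:=\int_{D_\rho}\Phi\,dA+\frac{R^2-\rho^2}{2}\int_0^{2\pi}\Phi(\rho e^{i\theta})\,d\theta .$$
For a finite measure $\mu\ge0$ with compact support we write
$$P_\mu(w):=\int\log|w-\zeta|\,d\mu(\zeta).$$
This function is subharmonic in $\C$ and harmonic off the support of $\mu$. We identify a bounded function with the measure having it as density.

Up to the end of Lemma \ref{outside} we fix $h\in\A_R\cap C_c^\infty(\C)$ and set $F:=\Ca h$. Then $F$ is smooth, $\db F=h$, and $F(z)=O(|z|^{-1})$ at infinity. We define the compact set $K$ and the measure $\nu$ by
$$K:=F(\C)\cup\{0\},\qquad \nu(E):=\int_{F^{-1}(E)}h\,dA .$$
The measure $\nu$ has mass $\pi R^2$ and is supported in $K$. The main step is the following comparison.

\begin{prop}\label{key}
Let $\|F\|_{L^\infty}<\rho\le R$ and $\sigma:=\sigma_{R,\rho}$. Then
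$$P_\nu\le P_\sigma\ \text{ in }\C,\qquad P_\nu=P_\sigma\ \text{ in }\C\setminus D_\rho .$$
\end{prop}

\begin{proof}
By rotation invariance,
$$P_\sigma(w)=\int\log\max\{|w|,|\zeta|\}\,d\sigma(\zeta)\ge\pi R^2\log|w|,$$
with equality for $|w|\ge\rho$. Since $K\subset D_\rho$, Lemma \ref{outside} (below) gives the second assertion, and also
\begin{equation}\label{offK}
P_\nu\le P_\sigma\quad\text{in }\C\setminus K .
\end{equation}

To treat the points of $K$, let $G:=\{w:\operatorname{dist}(w,K)<\e\}$, with $\e>0$ so small that $\overline G\subset D_\rho$. By Lemma \ref{inside} (below) the measure $\nu-\one_K$ is nonnegative. The measure $\sigma-\one_G$ is nonnegative, vanishes in $G$, and has a continuous potential. Therefore
$$q:=P_{\nu-\one_K}-P_{\sigma-\one_G}=P_\nu-P_\sigma+P_{\one_{G\setminus K}}$$
is upper semicontinuous on $\overline G$ and subharmonic in $G$. By the Cauchy-Schwarz inequality
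$$|P_{\one_{G\setminus K}}|\le C_\rho|G\setminus K|^{\frac12}=:\delta_\e\quad\text{on }\overline{D_\rho},$$
and $\delta_\e\to0$ as $\e\to0$ because $K$ is compact. As $\partial G$ does not meet $K$, \eqref{offK} gives $q\le\delta_\e$ on $\partial G$. By the maximum principle $q\le\delta_\e$ in $G$. Hence $P_\nu-P_\sigma\le2\delta_\e$ on $K$, and we let $\e\to0$.
\end{proof}

\begin{lem}\label{inside}
For every Borel set $E\subset\C$ we have $\nu(E)\ge|E\cap K|$.
\end{lem}

\begin{proof}
The Jacobian of $F$ is $J=|\partial F|^2-|\db F|^2$, so that
\begin{equation}\label{jac}
-J\le h^2\le h .
\end{equation}
Let $w\in K\setminus\{0\}$ be a regular value of $F$. Choose $r$ such that $|F(z)|<|w|/2$ for $|z|\ge r$. Then $F^{-1}(w)$ is a finite and nonempty subset of $D_r$, and $F-w$ has winding number zero on $\partial D_r$. Consequently
$$\sum_{z\in F^{-1}(w)}\operatorname{sign}J(z)=0,$$
and $w$ has at least one preimage at which $J<0$. By Sard's theorem this applies to almost every $w\in K$. The area formula and \eqref{jac} now give
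$$|E\cap K|\le\int_{F^{-1}(E)\cap\{J<0\}}(-J)\,dA\le\int_{F^{-1}(E)}h\,dA=\nu(E).\qedhere$$
\end{proof}

\begin{lem}\label{outside}
For every $w\in\C\setminus K$ we have $P_\nu(w)=\pi R^2\log|w|$.
\end{lem}

\begin{proof}
We allow $w$ to lie in a bounded component of $\C\setminus K$. Since $0\in K$ we have $w\ne0$. The function $1-F/w$ is continuous and has no zeros on the Riemann sphere, and it equals $1$ at infinity. The sphere is simply connected, so there is a continuous function $L$ on it with
$$e^L=1-\frac Fw,\qquad L(\infty)=0 .$$
This function is smooth in $\C$ and satisfies $\db L=h/(F-w)$. Hence
$$H:=(F-w)L-F\quad\text{satisfies}\quad\db H=hL .$$
Near infinity $L=-F/w+O(|F|^2)$, and therefore $H=O(|F|^2)=O(|z|^{-2})$. By Stokes' theorem
$$\int_\C hL\,dA=\lim_{r\to\infty}\frac1{2i}\int_{\partial D_r}H\,dz=0 .$$
Taking real parts we obtain $\int h\log|w-F|\,dA=\log|w|\int h\,dA$, which is the claim.
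\end{proof}

\noindent\emph{Proof of Theorem \ref{thm-sub}.}
We prove \eqref{main-rho} in the first three steps. Inequality \eqref{main} is the case $\rho=R$, which is admissible by Lemma \ref{quantAB} in the Appendix.

\medskip
\noindent\textbf{Step 1} \emph{Smooth $h$ and smooth $\Phi$.}
Let $h$, $\rho$ and $\sigma$ be as in Proposition \ref{key}, and let $\Phi$ be smooth and subharmonic near $\overline{D_\rho}$. Choose $\Psi\in C_c^\infty(\C)$ which agrees with $\Phi$ near $\overline{D_\rho}$. We have $\Psi(\zeta)=\frac1{2\pi}\int\log|w-\zeta|\,\Delta\Psi(w)\,dA(w)$. Fubini's theorem and Proposition \ref{key} give
$$\int\Phi\,d\sigma-\int\Phi\,d\nu=\frac1{2\pi}\int_\C(P_\sigma-P_\nu)\Delta\Psi\,dA=\frac1{2\pi}\int_{D_\rho}(P_\sigma-P_\nu)\Delta\Phi\,dA\ge0 .$$
This is \eqref{main-rho}.

\medskip
\noindent\textbf{Step 2} \emph{General $h$ and smooth $\Phi$.}
Let $h\in\A_R$ and $\|\Ca h\|_{L^\infty}\le\rho\le R$. Notice that $\rho>0$, since $\db\Ca h=h\ne0$. By truncating and mollifying we find $h_k\in\A_{R_k}\cap C_c^\infty(\C)$ with $h_k\to h$ in $L^1$. Then $R_k\to R$, and $\Ca h_k\to\Ca h$ uniformly by Lemma \ref{elem}. A smooth function has positive asymmetry, so $\|\Ca h_k\|_{L^\infty}<R_k$ by Lemma \ref{quantAB}. The numbers
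$$\rho_k:=\min\Big\{R_k,\ \max\{\rho,\|\Ca h_k\|_{L^\infty}\}+\frac1k\Big\}$$
satisfy $\|\Ca h_k\|_{L^\infty}<\rho_k\le R_k$ and tend to $\rho$. We apply Step 1 to $h_k$ and $\rho_k$ and let $k\to\infty$.

\medskip
\noindent\textbf{Step 3} \emph{General $\Phi$.}
The standard radial mollifications of $\Phi$ are smooth and subharmonic near $\overline{D_R}$ and decrease pointwise to $\Phi$. Hence \eqref{main-rho} follows from Step 2 by monotone convergence.

\medskip
\noindent\textbf{Step 4} \emph{Equality.}
If $h=\one_{c+D_R}$, then $\Ca h=\bar z-\bar c$ on $c+D_R$ by \eqref{disc}, and equality holds in \eqref{main}. If $h$ is not the indicator function of a disc, then $\rho:=\|\Ca h\|_{L^\infty}<R$ by Lemma \ref{quantAB}. Let $m(r)$ be the mean value of $\Phi$ on $\partial D_r$. By \eqref{main-rho},
\begin{equation}\label{gap}
\int_{D_R}\Phi\,dA-\int_\C h\,\Phi(\Ca h)\,dA\ge2\pi\int_\rho^R\big(m(r)-m(\rho)\big)\,r\,dr .
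\end{equation}
Jensen's formula reads $m(r)-m(\rho)=\int_\rho^r\mu(D_t)\frac{dt}t$, where $\mu=\frac1{2\pi}\Delta\Phi$. If $\Phi$ is not harmonic in $D_R$, then $\mu(D_t)>0$ for $t$ close to $R$, and the right hand side of \eqref{gap} is positive.

Finally, for $0<\rho\le R$ let
$$h(z):=\begin{cases}1&\text{if }|z|\le\rho,\\ \rho/(2|z|)&\text{if }\rho<|z|\le R^2/\rho,\\ 0&\text{if }|z|>R^2/\rho.\end{cases}$$
Then $h\in\A_R$. As $h$ is radial, $\Ca h(z)=\frac1{\pi z}\int_{D_{|z|}}h\,dA$, which equals $\bar z$, $\rho|z|/z$ and $R^2/z$ in the three regions. So $\|\Ca h\|_{L^\infty}=\rho$, and $\Ca h$ pushes $h\,dA$ forward to $\sigma_{R,\rho}$. This gives equality in \eqref{main-rho}.
\hfill$\square$

\medskip
\noindent\emph{Proof of Theorem \ref{thm-p}.}
The function $\Phi(w)=|w|^p$ is subharmonic and not harmonic, and $\int_{D_R}\Phi\,dA=\frac{2\pi}{p+2}R^{p+2}$. We apply Theorem \ref{thm-sub} with $h=\one_\Omega$.
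\hfill$\square$

\section{Proof of Theorem \ref{thm-stab}}\label{sec3}

By scaling we may assume $R=1$. In this section $D:=D_1$, the letter $C$ denotes absolute constants, and
$$\delta_p(h):=\frac{2\pi}{p+2}-\int_\C h\,|\Ca h|^p\,dA,\qquad h\in\A_1 .$$
We first treat $p=2$ for densities close to a disc. Theorem \ref{thm-sub} will then transfer the estimate to every $p$.

\begin{prop}\label{local}
There are absolute constants $a_0,c_0>0$ such that $\delta_2(h)\ge c_0\,a(h)^2$ whenever $h\in\A_1$ and $a(h)\le a_0$.
\end{prop}

\begin{proof}
Define $W\in C^1(\C)$ by
$$W(z):=2-|z|^2\ \text{ for }|z|\le1,\qquad W(z):=|z|^{-2}\ \text{ for }|z|\ge1 .$$
With $d(z):=\big||z|-1\big|$ we have
\begin{equation}\label{weight}
\tfrac12\min\{d,1\}\le|W-1|\le1 .
\end{equation}
The function $c\mapsto\int h(z)W(z-c)\,dA(z)$ is positive, of class $C^1$, and tends to zero at infinity. After a translation we may assume that it attains its maximum at $c=0$. We set
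$$f:=h-\one_D,\qquad\Lambda:=-\int_\C Wf\,dA=\int_\C|W-1|\,|f|\,dA .$$
The last equality holds because $\int f\,dA=0$ and $(W-1)f\le0$. The same identity holds for any other centre $c$, and the centre $0$ minimizes its left hand side. Hence $\Lambda\le2\pi a(h)$ by \eqref{weight}. We may assume that $\Lambda$ is small, and also that $\Lambda>0$, since otherwise $a(h)=0$. Again by \eqref{weight},
\begin{equation}\label{tail}
\int_{\{d\ge s\}}|f|\,dA\le\frac{2\Lambda}{s}\qquad\text{for }0<s\le1 .
\end{equation}
Since $|\{d<s\}|=4\pi s$, the choice $s=\Lambda^{1/2}$ gives
\begin{equation}\label{L1}
2\pi a(h)\le\|f\|_{L^1}\le C\Lambda^{\frac12}.
\end{equation}

The maximality at $c=0$ and the symmetry of $D$ give $\int f\,\nabla W\,dA=0$, that is, $\int fX\,dA=0$ with $X(z):=z\min\{1,|z|^{-4}\}$. As $\big|X(z)-\frac z{|z|}\big|\le2|W(z)-1|$, it follows that
\begin{equation}\label{centre}
\Big|\int_\C f(z)\frac z{|z|}\,dA\Big|\le2\Lambda .
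\end{equation}

Now we expand. Let $\xi:=\overline{\Ca\one_D}$, so that $\xi(z)=z$ in $D$ and $\xi(z)=1/\bar z$ outside $D$. Then
$$\int_\C h|\Ca h|^2\,dA=\int_\C(\one_D+f)\big(|\xi|^2+2\Re(\xi\,\Ca f)+|\Ca f|^2\big)\,dA .$$
The kernel of $\Ca$ is antisymmetric and $\Ca(z\one_D)=(|z|^2-1)\one_D$. So the terms which are linear in $f$ add up to
$$\int_\C f\big(|\xi|^2+2(1-|z|^2)\one_D\big)\,dA=\int_\C Wf\,dA=-\Lambda .$$
We obtain
$$\delta_2(h)=\Lambda-I_1-I_2-I_3,$$
where
$$I_1:=2\Re\int_\C f\xi\,\Ca f\,dA,\qquad I_2:=\int_\C f|\Ca f|^2\,dA,\qquad I_3:=\int_D|\Ca f|^2\,dA .$$
By Lemmas \ref{small} and \ref{mainterm} (below), $\delta_2(h)\ge\Lambda/4$ once $\Lambda$ is smaller than an absolute constant. Together with \eqref{L1} this proves the proposition.
\end{proof}

In the next two lemmas we keep this notation, and $o(\cdot)$ refers to $\Lambda\to0$, uniformly in $h$. We put $\tau:=\Lambda^{3/10}\le\frac12$ and split
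$$f=f_1+f_2,\qquad f_1:=f\,\one_{\{d<\tau\}} .$$
By \eqref{tail},
\begin{equation}\label{f2}
\|f_2\|_{L^1}\le2\Lambda^{\frac7{10}} .
\end{equation}

\begin{lem}\label{small}
We have $|I_1|+|I_2|=o(\Lambda)$.
\end{lem}

\begin{proof}
Symmetrizing in the two variables and using $\int f\,dA=0$, we get
$$I_1=\frac1\pi\Re\iint f(z)f(\zeta)\,k(z,\zeta)\,dA(z)\,dA(\zeta),\qquad k(z,\zeta):=\frac{\xi(z)-\xi(\zeta)}{z-\zeta}-1 .$$
The function $\xi$ is $1$-Lipschitz and $|\xi(z)-z|\le2d(z)$. Therefore
$$|k(z,\zeta)|\le M(z,\zeta)+M(\zeta,z),\qquad M(z,\zeta):=2\min\Big\{1,\frac{d(z)}{|z-\zeta|}\Big\}.$$
By Lemma \ref{elem} and $\|f\|_{L^1}\le2\pi$,
$$\int_\C|f(\zeta)|M(z,\zeta)\,dA(\zeta)\le C\|f\|_{L^1}^{\frac12}\min\{1,d(z)\}.$$
Hence \eqref{weight} and \eqref{L1} give $|I_1|\le C\Lambda^{5/4}$.

By Lemma \ref{elem} and \eqref{f2},
$$\|\Ca f\|_{L^\infty}\le C\tau\log\frac1\tau+C\Lambda^{\frac7{20}}=o(\Lambda^{\frac14}).$$
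So $|I_2|\le\|f\|_{L^1}\|\Ca f\|_{L^\infty}^2=o(\Lambda)$ by \eqref{L1}.
\end{proof}

\begin{lem}\label{mainterm}
We have $I_3\le\frac12\Lambda+o(\Lambda)$.
\end{lem}

\begin{proof}
By Lemma \ref{elem} and \eqref{f2}, $\|\Ca f_2\|_{L^2(D)}\le C\Lambda^{21/40}=o(\Lambda^{1/2})$. It remains to estimate $\Ca f_1$. We project $f_1$ radially onto the unit circle, setting
$$g_+(\theta):=\int_1^{1+\tau}|f(re^{i\theta})|\,r\,dr,\qquad g_-(\theta):=\int_{1-\tau}^1|f(re^{i\theta})|\,r\,dr .$$
Since $f\ge0$ outside $D$ and $f\le0$ in $D$, the function $g:=g_+-g_-$ equals $\int_0^\infty f_1(re^{i\theta})\,r\,dr$.

On each of the two intervals we use the variable $s=\frac12|r^2-1|$. Then $r\,dr=|ds|$ and $|W-1|\ge2s(1+\tau)^{-2}$. Moreover $\int_0^\infty2s\,u\,ds\ge(\int_0^\infty u\,ds)^2$ whenever $0\le u\le1$. It follows that
\begin{equation}\label{g}
\int_0^{2\pi}g^2\,d\theta\le\int_0^{2\pi}(g_+^2+g_-^2)\,d\theta\le(1+\tau)^2\Lambda .
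\end{equation}
Let $\hat g(j):=\frac1{2\pi}\int_0^{2\pi}g\,e^{-ij\theta}d\theta$. By \eqref{centre} and \eqref{f2} we have $|\hat g(1)|\le C\Lambda^{7/10}$. For $z\in D$ put
$$S(z):=\frac1\pi\int_0^{2\pi}\frac{g(\theta)}{z-e^{i\theta}}\,d\theta=-2\sum_{j\ge1}\hat g(j)z^{j-1}.$$
As $g$ is real, Parseval's identity and \eqref{g} give
\begin{equation}\label{S}
\|S\|_{L^2(D)}^2=4\pi\sum_{j\ge1}\frac{|\hat g(j)|^2}j\le\frac12\int_0^{2\pi}g^2\,d\theta+2\pi|\hat g(1)|^2\le\frac12\Lambda+o(\Lambda).
\end{equation}

We compare $\Ca f_1$ with $S$ by duality. Let $\psi\in C_c^\infty(D)$ and $v:=\Ca\psi$. Since $\|\partial v\|_{L^2(\C)}=\|\db v\|_{L^2(\C)}$, we have $\|\nabla v\|_{L^2(\C)}\le C\|\psi\|_{L^2}$. By Fubini's theorem, the Cauchy-Schwarz inequality and \eqref{g},
\begin{align*}
\Big|\int_D\psi\,(\Ca f_1-S)\,dA\Big|&=\Big|\int_\C f_1(z)\Big(v(z)-v\Big(\frac z{|z|}\Big)\Big)\,dA\Big|\\
&\le\tau^{\frac12}\int_0^{2\pi}(g_++g_-)\Big(\int_{1-\tau}^{1+\tau}|\nabla v(re^{i\theta})|^2dr\Big)^{\frac12}d\theta\\
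&\le C(\tau\Lambda)^{\frac12}\|\psi\|_{L^2}.
\end{align*}
Thus $\|\Ca f_1-S\|_{L^2(D)}=o(\Lambda^{1/2})$, and the lemma follows from \eqref{S}.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm-stab}.}
We have to show that $\delta_p(h)\ge c(p)\,a(h)^2$. By Lemma \ref{elem} we may decrease $a_0$ so that $\|\Ca h-\Ca\one_D\|_{L^\infty}<\frac14$ whenever $\|h-\one_D\|_{L^1}\le2\pi a_0$.

\medskip
\noindent\textbf{Case 1.} Assume $a(h)>a_0$. By Lemma \ref{quantAB}, $\|\Ca h\|_{L^\infty}\le\rho:=1-a_0^2/8$. Inequality \eqref{main-rho} gives, as in \eqref{gap},
$$\delta_p(h)\ge2\pi\int_\rho^1(r^p-\rho^p)\,r\,dr .$$
The right hand side is positive and depends only on $p$. This suffices because $a(h)\le1$.

\medskip
\noindent\textbf{Case 2.} Assume $a(h)\le a_0$. After a translation, $\|h-\one_D\|_{L^1}\le2\pi a_0$. We claim that
\begin{equation}\label{core}
\int_\C h\,\psi(\Ca h)\,dA\ge\int_D\psi\,dA\qquad\text{for every }\psi\in C_c(D_{1/2})\text{ with }\psi\ge0 .
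\end{equation}
Take smooth approximations $h_k$ as in Step 2 of the proof of Theorem \ref{thm-sub}. For large $k$ we have $|\Ca h_k-\bar z|<\frac14$ on $\partial D$. So for $w\in D_{1/2}$ the function $\Ca h_k-w$ has winding number $-1$ on $\partial D$, and $w$ lies in the range of $\Ca h_k$. Lemma \ref{inside} gives \eqref{core} for $h_k$, and we let $k\to\infty$.

Fix $\chi\in C_c^\infty(D_{1/2})$ with $0\le\chi\le1$ and $\chi=1$ on $D_{1/4}$. Since $\Delta|w|^p=p^2|w|^{p-2}$ is bounded away from zero on $\{\frac15<|w|<2\}$, there is $\gamma=\gamma(p)>0$ such that
$$\Phi(w):=|w|^p-\gamma|w|^2+\gamma\chi(w)|w|^2$$
is subharmonic in $D_2$. We apply \eqref{main} to $\Phi$ and \eqref{core} to $\psi=\chi|w|^2$, and obtain
$$\delta_p(h)-\gamma\,\delta_2(h)\ge\gamma\Big(\int_\C h\,\psi(\Ca h)\,dA-\int_D\psi\,dA\Big)\ge0 .$$
By Proposition \ref{local}, $\delta_p(h)\ge\gamma c_0\,a(h)^2$.

\medskip
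To see that the exponent is optimal, let $E$ be the ellipse centred at $0$ with horizontal semiaxis $b>1$ and vertical semiaxis $1/b$, and let $\e:=\frac{b^2-1}{b^2+1}$. By the classical formula for the field inside an ellipse, $\Ca\one_E=\bar z-\e z$ on $E$. This linear map sends $E$ onto the disc of radius $\sqrt{1-\e^2}$, so that
$$\delta_p(\one_E)=\frac{2\pi}{p+2}\Big(1-(1-\e^2)^{\frac p2}\Big)=O(\e^2).$$
On the other hand $a(\one_E)$ is comparable to $\e$ as $\e\to0$.
\hfill$\square$

\section{Proof of Theorem \ref{thm-content}}

Let $F:=\Ca\one_\Omega$. In $\Omega$ we have $\db(\bar z-F)=0$ in the sense of distributions, so $\bar z-F$ is holomorphic by Weyl's lemma. Therefore
$$\lambda_p(\Omega)\le\|F\|_{L^p(\Omega)}\le\Big(\frac{2\pi}{p+2}R^{p+2}\Big)^{\frac1p}$$
by Theorem \ref{thm-p}. The second inequality is strict unless $\Omega$ is a disc up to a null set.

Now let $f$ be holomorphic in $D_R$ and let $0<r<R$. On $\partial D_r$ we have $|\bar z-f|=|r^2-zf|/r$. The function $|r^2-zf(z)|^p$ is subharmonic and equals $r^{2p}$ at the origin. Hence the mean value of $|\bar z-f|^p$ on $\partial D_r$ is at least $r^p$. Integrating in $r$ we see that $f=0$ is optimal, which gives the stated value of $\lambda_p(D_R)$.

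For $v\in C_c^\infty(\Omega)$ we have $\int_\Omega v\,dA=-\int_\Omega F\,\db v\,dA$. So \eqref{venant} follows from H\"older's inequality, Theorem \ref{thm-p} and density. If $\Omega=D_R$ and $v=R^p-|z|^p$, then $F=\bar z$ and $\db v=-\frac p2|z|^{p-2}z$, and both inequalities are equalities.
\hfill$\square$

\appendix
\section{Appendix}

\begin{lem}[Elementary estimates]\label{elem}
Let $f\in L^1(\C)$ with $|f|\le1$. There is an absolute constant $C$ such that the following hold.
\begin{itemize}
\item[i)] $\int_\C\frac{|f(\zeta)|}{|z-\zeta|}\,dA(\zeta)\le2\big(\pi\|f\|_{L^1}\big)^{1/2}$ for every $z\in\C$.
\item[ii)] $\|\Ca f\|_{L^2(D_1)}\le C\big(\|f\|_{L^1}^{3/4}+\|f\|_{L^1}\big)$.
\item[iii)] If $f=0$ outside $\{1-\tau<|z|<1+\tau\}$ with $0<\tau\le\frac12$, then $\|\Ca f\|_{L^\infty}\le C\tau\log\frac1\tau$.
\end{itemize}
\end{lem}

\begin{proof}
For given $\|f\|_{L^1}$, the integral in i) is largest when $|f|$ is the indicator function of a disc centred at $z$. This gives i).

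For ii) we split the kernel $|z|^{-1}$ at $|z|=1$. The inner part lies in $L^{4/3}$ and is handled by Young's inequality together with $\|f\|_{L^{4/3}}\le\|f\|_{L^1}^{3/4}$. The outer part is bounded.

For iii) let $m(t):=\int_{z+D_t}|f|\,dA$. Then $m(t)\le C\min\{t^2,\tau t,\tau\}$, and
$$\pi|\Ca f(z)|\le\int_0^\infty\frac{m(t)}{t^2}\,dt\le C\tau\log\frac1\tau .\qedhere$$
\end{proof}

The next lemma comes from keeping the remainder in the classical proof of Theorem A. Notice that the minimum defining $a(h)$ is attained, so $a(h)=0$ only for indicator functions of discs.

\begin{lem}[Ahlfors-Beurling inequality with remainder]\label{quantAB}
For every $h\in\A_R$,
$$\|\Ca h\|_{L^\infty}\le R\Big(1-\frac{a(h)^2}8\Big).$$
\end{lem}

\begin{proof}
Translations and rotations do not change $a(h)$, and a rotation multiplies the values of $\Ca h$ by a unimodular constant. So it is enough to bound
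$$T:=\frac1\pi\int_\C h\,k\,dA,\qquad k(\zeta):=\Re\frac1\zeta .$$
For $r>0$ the set $B_r:=\{k>\frac1{2r}\}$ is the disc with centre $r$ and radius $r$. In particular $\frac1\pi\int_{B_R}k\,dA=\frac1\pi\int_0^R\frac1{2r}\,2\pi r\,dr=R$. Since $h$ and $\one_{B_R}$ have the same integral,
$$R-T=\frac1\pi\int_\C(\one_{B_R}-h)\Big(k-\frac1{2R}\Big)dA\ge\frac1\pi\int_{B_R}(1-h)\Big(k-\frac1{2R}\Big)dA .$$
Moreover
$$\int_{B_R}(1-h)\,dA=\frac12\|h-\one_{B_R}\|_{L^1}\ge\pi R^2a(h)=|B_R\setminus B_s|,$$
where $s:=R\sqrt{1-a(h)}$. Among subsets of $B_R$ with this area, $B_R\setminus B_s$ carries the smallest values of $k$. As $0\le1-h\le1$, we conclude that
$$R-T\ge\int_s^R\Big(\frac1{2r}-\frac1{2R}\Big)2r\,dr=\frac{(R-s)^2}{2R}\ge\frac R8\,a(h)^2 .\qedhere$$
\end{proof}

\end{document}
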